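\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\deds}{$(1,1)$-d\textsc{EDS}}

\title{A Simple Hardness Proof for\\ Directed Edge Dominating Set on Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Directed $(1,1)$-Edge Dominating Set} (\deds), an arc $(u,v)$ dominates itself, the arcs entering $u$ and the arcs leaving $v$, and the goal is to dominate all arcs using as few as possible. Belmonte, Hanaka, Katsikarelis, Kim and Lampis proved that on tournaments this problem is NP-hard and APX-hard under randomized reductions, and has no $2^{n^{1-\epsilon}}$-time algorithm under the randomized ETH.

We give a short proof of their theorem that uses no randomness. From any graph $G$ with $n\ge 3$ vertices and $m$ edges we build an explicit tournament on $26n+6m$ vertices whose optimum is exactly $18n+4m-\alpha(G)$, where $\alpha(G)$ is the independence number. The analysis consists of counting components, comparing degrees and inspecting a triangle. It follows that both hardness results hold under deterministic reductions, and that the ETH excludes running time $2^{o(n)}$ on $n$-vertex tournaments, which is tight.
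\end{abstract}

\section{Introduction}

\textsc{Edge Dominating Set} has several directed analogues, which \cite{HNO19} collected into one family, \textsc{Directed $(p,q)$-Edge Dominating Set}. The parameters $p$ and $q$ specify how far backwards and forwards the influence of a selected arc extends. The case $p=q=1$, denoted \deds, is \textsc{Dominating Set} on the underlying graph of the line digraph.

\cite{BHKKL23} classified the whole family on tournaments. Every case can be solved in polynomial or quasi-polynomial time except \deds, which they proved to be hard. This is the main theorem of their classification, and it is the subject of the present paper.

Their proof (Section~5.1 of their paper) first reduces \textsc{Independent Set} to a promise version of \textsc{Almost Induced Matching} on bipartite graphs. It then places the bipartite graph inside a larger tournament whose remaining arcs are random. One probabilistic lemma supplies disjoint paths, from which a solution is assembled. A second one, followed by a case analysis, shows that the low-degree vertices of any good solution lie in the intended parts of the tournament, up to $O(\log^2 n)$ exceptions. A final amplification step absorbs this error.

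\paragraph{Our contribution:} We prove the same theorem, in a stronger form (Theorem~\ref{thm:main} and Table~\ref{tab:compare}), by a deterministic reduction with no error term. Three observations account for the simplification.
\begin{itemize}
\item A solution with $k$ fewer arcs than the tournament has vertices must have $k$ components that are trees. A source and a sink from each tree give all the structure we need.
\item These sinks have out-degree at least $k-1$ in the tournament, and these sources have in-degree at least $k-1$. Once $k$ is large, degrees alone determine where they lie. Two copies of the usual circular tournament can therefore replace the random ones.
\item With a triangle as the edge gadget, the intended solution is a matching together with two explicit cycles. No disjoint paths have to be found, and no extra vertices are needed to route them.
\end{itemize}
The only outside results used in the proof are the standard hardness results for \textsc{Independent Set}, which are also the starting point of the original proof.

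\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
\hline\hline
 & \cite{BHKKL23} & Theorem~\ref{thm:main}\\
\hline
NP-hardness, APX-hardness & randomized reductions & deterministic reductions\\
Excluded running time & $2^{n^{1-\epsilon}}$ & $2^{o(n)}$\\
Hypothesis & randomized ETH & ETH\\
\hline
\end{tabular}
\caption{Hardness of \deds\ on tournaments with $n$ vertices.}
\label{tab:compare}
\end{table}

The new time bound is tight. Indeed, \cite{BHKKL23} find solutions of size at most $k$ in time $9^k n^{O(1)}$ and show that $n-1$ arcs always suffice in a tournament, which together give a $2^{O(n)}$ algorithm.

\paragraph{Related Work:} The closest work is that of \cite{BHKKL23}, first announced at MFCS 2018, and we know of no other proof of their theorem. We keep two of their ideas. The first is to encode a bipartite graph by directing its edges from one side to the other and its non-edges in reverse. The second is that arcs from sources to sinks of a solution are forced into it, which ties the problem to induced subgraphs of maximum degree one. The size of a largest such subgraph, the dissociation number, was shown to be hard to compute on bipartite graphs by \cite{Y81}.

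Our building blocks are familiar. Passing from independent sets to induced matchings through a bipartite double cover, with the two copies of a vertex joined, is a known technique; see \cite{CLN13}. A triangle wired to outside vertices is the clause gadget in the \textsc{Vertex Cover} reduction of \cite{GJ79}. The circular (or rotational) tournament is classical.

\textsc{Feedback Arc Set} on tournaments has a similar history. It was shown NP-hard under randomized reductions by \cite{ACN08}, and the randomness was removed by \cite{A06} and by \cite{CTY07} using explicit pseudorandom orientations. For \deds\ no pseudorandomness is needed.

\section{Definitions and Preliminaries}

\paragraph{Graphs and domination:} A \emph{tournament} $T$ has exactly one arc between any two distinct vertices. For a set $D$ of arcs of $T$, a vertex is a \emph{$D$-source} if no arc of $D$ enters it, and a \emph{$D$-sink} if no arc of $D$ leaves it. The set $D$ is a \emph{$(1,1)$-edge dominating set}, or simply a \emph{solution}, if for every arc $(u,v)$ of $T$ it contains $(u,v)$, an arc entering $u$, or an arc leaving $v$. The problem \deds\ asks for a solution of minimum size, and we write $OPT(T)$ for this size. We use the definition in the following equivalent form.

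\begin{fact}\label{fact:forced}
A set $D$ of arcs is a solution if and only if it contains every arc that goes from a $D$-source to a $D$-sink.
\end{fact}

For an undirected graph $G$, we write $\alpha(G)$ for the maximum size of an independent set. One auxiliary graph below has loops. A vertex with a loop counts once among its own neighbors.

\paragraph{Complexity background:} The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, no deterministic algorithm decides \textsc{3-SAT} on $\nu$ variables in time $O(2^{\delta\nu})$. The randomized ETH asserts the same for bounded-error algorithms. APX-hardness is transferred by the L-reductions of \cite{PY91}. Such a reduction increases the optimum by at most a constant factor, and maps solutions back while increasing their additive error by at most a constant factor.

\section{Hardness on Tournaments}

We first outline the reduction. From an instance $G$ of \textsc{Independent Set} we form a graph $H$ made of loops and triangles. The tournament has two sides $A$ and $B$, each a copy of $V(H)$ oriented around a circle, and the arcs from $A$ to $B$ record the adjacencies of $H$. Many of the triangles serve only as padding. They ensure that a good solution has so many tree components that the sinks of these trees cannot lie in $A$ and their sources cannot lie in $B$. The sources and sinks then give two subsets of $V(H)$ with few edges between them, from which we read off an independent set of $G$. Our goal is the following theorem.

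\begin{theorem}[Main]\label{thm:main}
On tournaments, \deds\ is NP-hard and APX-hard under deterministic reductions. On tournaments with $n$ vertices it has no deterministic $2^{o(n)}$-time algorithm unless the ETH fails, and no bounded-error $2^{o(n)}$-time algorithm unless the randomized ETH fails.

In particular, it has no bounded-error polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and no $2^{n^{1-\epsilon}}$-time algorithm for any $\epsilon>0$ unless the randomized ETH fails.
\end{theorem}

We start from these known results.

\begin{theorem}[\citealp{GJ79,AK00,IPZ01}]\label{thm:is}
\textsc{Independent Set} is NP-hard and APX-hard on graphs of maximum degree at most $3$. On graphs with $n$ vertices and $m$ edges it has no deterministic $2^{o(n+m)}$-time algorithm under the ETH, and no bounded-error one under the randomized ETH.
\end{theorem}

The time bounds come from the Sparsification Lemma and the textbook reduction from \textsc{3-SAT}; see \citet[Chapter~14]{CFK15}. Both steps are deterministic, so they apply equally to bounded-error algorithms once the error has been reduced by repetition.

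Our first lemma describes the small solutions of an arbitrary tournament.

\begin{lemma}\label{lem:trees}
Let $D$ be a solution for a tournament $T$, with $k=|V(T)|-|D|>0$. In polynomial time one can find distinct vertices $x_1,\dots,x_k$ and distinct vertices $y_1,\dots,y_k$ such that $(y_j,x_i)$ is an arc of $T$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Consider the connected components of $(V(T),D)$, ignoring directions. A component that is a tree has one arc fewer than it has vertices, and any other component has at least as many arcs as vertices. Hence at least $k$ components are trees. An oriented tree is acyclic, so the $i$-th of these trees contains a $D$-source $x_i$ and a $D$-sink $y_i$ (which coincide if the tree is a single vertex). For $i\neq j$ the vertices $x_i,y_j$ lie in different components, so $(x_i,y_j)\notin D$. By Fact~\ref{fact:forced}, $(x_i,y_j)$ is not an arc of $T$, and therefore $(y_j,x_i)$ is.
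\end{proof}

\paragraph{The auxiliary graph:} Let $G=(V,E)$ be a simple graph with $n\ge3$ vertices and $m$ edges, and set
\[
t=m+4n,\qquad N=n+3t.
\]
The graph $H$ has a vertex set $W$ of size $N$, consisting of $V$ and $t$ disjoint new triangles. Besides the edges of these triangles, it has only the following edges:
\begin{itemize}
\item a loop at each vertex of $V$;
\item for each $e=uv\in E$, the edges $ue_u$ and $ve_v$, where $e_u,e_v$ are two distinct vertices of a triangle $\Delta_e$ reserved for $e$.
\end{itemize}
Thus $4n$ triangles are attached to nothing. Every vertex of $H$ has at most $n$ neighbors, since $v\in V$ has $d_G(v)+1$ and a triangle vertex has at most $3$.

We call a pair $(X,Y)$ of possibly overlapping subsets of $W$ \emph{sparse} if, in $H$, each vertex of $X$ has at most one neighbor in $Y$ and each vertex of $Y$ has at most one neighbor in $X$.

\begin{lemma}\label{lem:triangles}
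From a sparse pair $(X,Y)$ with $|X|=|Y|=k$ one can compute in polynomial time an independent set of $G$ of size at least $k-2t$.
\end{lemma}

\begin{proof}
For each of the $t$ triangles $\Delta$, let $s(\Delta)=|X\cap\Delta|+|Y\cap\Delta|$. We establish three bounds, in which $e=uv$ is an edge of $G$.
\begin{enumerate}
\item \emph{We have $s(\Delta)\le4$, with equality only if $|X\cap\Delta|=|Y\cap\Delta|=2$.} If $\Delta\subseteq X$, then every vertex of $\Delta$ has two neighbors in $X$, so $Y\cap\Delta=\emptyset$ and $s(\Delta)=3$. The case $\Delta\subseteq Y$ is symmetric. Otherwise both terms are at most $2$.

\item \emph{If $u,v\in X$ or $u,v\in Y$, then $s(\Delta_e)\le3$.} By symmetry let $u,v\in X$, and suppose that $s(\Delta_e)=4$. Then $Y$ contains two vertices of $\Delta_e$, hence one of $e_u,e_v$, say $e_u$. Since $X$ also contains two vertices of $\Delta_e$, the vertex $e_u$ has a neighbor in $X\cap\Delta_e$. But $u$ is a second neighbor of $e_u$ in $X$, a contradiction.

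\item \emph{If $u,v\in X\cap Y$, then $s(\Delta_e)\le2$.} Because of its loop, $u$ is its own only neighbor in $X$ and its own only neighbor in $Y$. Hence $e_u\notin X\cup Y$, and likewise $e_v\notin X\cup Y$.
\end{enumerate}
For $U\subseteq W$, let $m(U)$ be the number of edges of $G$ with both endpoints in $U$. Summing these bounds over all triangles gives $|X\setminus V|+|Y\setminus V|\le 4t-m(X)-m(Y)$, that is,
\[
\bigl(|X\cap V|-m(X)\bigr)+\bigl(|Y\cap V|-m(Y)\bigr)\ge 2k-4t.
\]
So $|U\cap V|-m(U)\ge k-2t$ for some $U\in\{X,Y\}$. Deleting from $U\cap V$ one endpoint of each of its $m(U)$ edges leaves the required independent set.
\end{proof}

We can now build the tournament.

\begin{theorem}[Construction]\label{thm:construction}
Let $G$ be a graph with $n\ge3$ vertices and $m$ edges, and let $c=18n+4m$. There is a deterministic polynomial-time construction of a tournament $T$ on $26n+6m$ vertices such that:
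\begin{itemize}
\item[(a)] for every independent set $I$ of $G$, there is a solution for $T$ of size $c-|I|$;
\item[(b)] from every solution $D$ for $T$, one can compute in polynomial time an independent set of $G$ of size at least $c-|D|$.
\end{itemize}
Consequently, $OPT(T)=c-\alpha(G)$.
\end{theorem}

\begin{proof}
Let $H$, $W$, $t$ and $N$ be as above, so that $2N=26n+6m$ and $c=2N-2t$. Identify $W$ with $\{0,\dots,N-1\}$ by listing $V$ first and then the triangles one after another. The vertex set of $T$ is the disjoint union of $A=\{a_w:w\in W\}$ and $B=\{b_w:w\in W\}$, and its arcs are as follows.
\begin{itemize}
\item Whenever $0<(w'-w)\bmod N<N/2$, we have the arcs $(a_w,a_{w'})$ and $(b_w,b_{w'})$. Pairs in $A$ or in $B$ whose indices differ by exactly $N/2$ are directed from the smaller index to the larger.
\item For all $w,w'\in W$, possibly equal, we have the arc $(a_w,b_{w'})$ if $w$ and $w'$ are neighbors in $H$, and the arc $(b_{w'},a_w)$ otherwise.
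\end{itemize}
A vertex of $A$ has at most $N/2$ out-neighbors in $A$ and at most $n$ in $B$. A vertex of $B$ has at most $N/2$ in-neighbors in $B$ and at most $n$ in $A$. As $t>3n$, we have $N/2+n=3(t+n)/2<2t$, and so
\begin{equation}\label{eq:degrees}
d^+_T(a)<2t\ \text{ for all }a\in A,\qquad d^-_T(b)<2t\ \text{ for all }b\in B.
\end{equation}

\emph{Proof of (a).} Since $I$ is independent, each triangle has at most one vertex with a neighbor in $I$. Let $S$ consist of $I$ and, from each triangle, two vertices with no neighbor in $I$. Then $|S|=2t+|I|$, and every vertex of $S$ has exactly one neighbor in $S$: a vertex of $I$ has itself, and a triangle vertex has the other chosen vertex of its triangle. The arcs of $T$ from $A_S=\{a_w:w\in S\}$ to $B_S=\{b_w:w\in S\}$ therefore form a perfect matching $M$ between these sets.

The set $W\setminus S$ contains a vertex of every triangle. In passing from one of its elements to the next in cyclic order, we skip at most the $n$ vertices of $V$ and two vertices from each of two triangles. Each step thus has length at most $n+5<N/2$. Hence $A\setminus A_S$, taken in cyclic order, forms a directed cycle of $T$, and so does $B\setminus B_S$.

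Let $D$ consist of $M$ and these two cycles. The $D$-sources are the vertices of $A_S$, the $D$-sinks are the vertices of $B_S$, and every arc from $A_S$ to $B_S$ lies in $M$. By Fact~\ref{fact:forced}, $D$ is a solution. Its size is $|S|+2(N-|S|)=c-|I|$.

\emph{Proof of (b).} Let $k=2N-|D|$, so that $c-|D|=k-2t$. If $k\le2t$, we return the empty set. Otherwise take $x_1,\dots,x_k$ and $y_1,\dots,y_k$ from Lemma~\ref{lem:trees}. In $T$, every $y_j$ has out-degree at least $k-1\ge2t$ and every $x_i$ has in-degree at least $k-1\ge 2t$. By \eqref{eq:degrees}, all $y_j$ lie in $B$ and all $x_i$ lie in $A$.

We may therefore write $\{x_1,\dots,x_k\}=\{a_w:w\in X\}$ and $\{y_1,\dots,y_k\}=\{b_w:w\in Y\}$, where $|X|=|Y|=k$. If $w\in X$ and $w'\in Y$ are neighbors in $H$, then $(a_w,b_{w'})$ is an arc of the form $(x_i,y_j)$, which forces $i=j$. Hence $(X,Y)$ is sparse, and Lemma~\ref{lem:triangles} yields an independent set of size at least $k-2t$.
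\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Main)]
Apply Theorem~\ref{thm:construction} to an instance $G$ of \textsc{Independent Set}; graphs with fewer than three vertices are solved directly. The reduction is deterministic, $T$ has $O(n+m)$ vertices, and $\alpha(G)\ge\ell$ holds if and only if $OPT(T)\le c-\ell$. NP-hardness and both time bounds now follow from Theorem~\ref{thm:is}.

For APX-hardness, let $G$ have maximum degree at most $3$. Then $m\le3n/2$ and $\alpha(G)\ge n/4$, so
\[
OPT(T)\le c\le 24n\le 96\,\alpha(G).
\]
From any solution $D$, part (b) computes an independent set $I$ with
\[
\alpha(G)-|I|\le\alpha(G)-c+|D|=|D|-OPT(T).
\]
The construction is thus an L-reduction with constants $96$ and $1$, and APX-hardness follows from Theorem~\ref{thm:is}. The last sentence of the theorem follows from NP-hardness and from $n^{1-\epsilon}=o(n)$.
\end{proof}

\end{document}
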